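\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mL}{\mathbf{L}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mN}{\mathbf{N}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\Phigh}{\mathbf{P}_{\mathrm{hi}}}
\newcommand{\Plow}{\mathbf{P}_{\mathrm{lo}}}
\newcommand{\OH}{\mathrm{OH}}
\newcommand{\corr}{\operatorname{corr}}
\newcommand{\nnz}{\operatorname{nnz}}

\title{Tight Bounds for Effective Resistance Estimation}
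\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the time needed to estimate effective resistances in expanders without fast matrix multiplication (FMM), assuming that FMM is needed to solve the light bulb problem with weak correlations in truly subquadratic time. For graphs with $n$ nodes and $m$ edges, and polynomially small $\eps\ge m^{-3/4}$, computing $(1\pm\eps)$-approximations for all edges requires time
\[
\min\{m\eps^{-2/3},\; m+n\eps^{-4/3}\}
\]
up to a subpolynomial factor, and this time suffices on expanders. For all pairs of nodes, the lower bound has the optimal form $n^2\eps^{-2/3}$. The previous bound, due to Dwaraknath, Karmarkar and Sidford and conditional on triangle detection, was $n^2\eps^{-1/2}$. Under the analogous assumption for learning sparse parities with noise, we show that $m\eps^{-2/3}$ remains optimal on graphs with $n^{1+\zeta}$ edges, for arbitrarily small $\zeta>0$ and down to $\eps=n^{-3/2}$. We also prove that all-pairs estimation on expanders with $\eps=n^{-3/2}$ is subcubic equivalent to multiplying $n\times n$ sign matrices with additive error $\sqrt n$, and we derandomize the earlier $n^2\eps^{-1/2}$ lower bound.
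\end{abstract}

\tableofcontents

\section{Introduction}

Regard the edge weights of an undirected graph $G$ as electrical conductances. The \emph{effective resistance} $r_G(a,b)$ is the voltage needed to drive one unit of current from $a$ to $b$. Constant-factor estimates of these quantities suffice for spectral sparsification and can be found in nearly linear time \cite{SS11}. Other applications, such as counting spanning trees \cite{CGP18,LS23}, call for polynomially small error, and then the dependence on the error dominates the running time. This paper identifies that dependence.

\begin{definition}[Effective Resistance Estimation]
The input is a graph $G=(V,E,w)$, a set $S\subseteq V\times V$ and $\eps\in(0,1)$. The task is to compute, with high probability, a number within a factor $1\pm\eps$ of $r_G(a,b)$ for every $(a,b)\in S$. We speak of the \emph{all-edges} problem when $S=E$ and of the \emph{all-pairs} problem when $S=V\times V$.
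\end{definition}

\begin{definition}[Sketch]
A \emph{$(\mathcal T_s,\mathcal T_q,b)$-sketch algorithm} spends time $\mathcal T_s$ on $G$ and $\eps$ and stores $b$ bits. From these bits, any requested resistance can be estimated within a factor $1\pm\eps$, with high probability, in time $\mathcal T_q$.
\end{definition}

\paragraph{Algorithms.}
The $\Ot(m\eps^{-2})$ time of Spielman and Srivastava \cite{SS11} has been improved repeatedly (Table~\ref{tab}). Dwaraknath, Karmarkar and Sidford \cite{DKS23} gave an $(\Ot(m\eps^{-1}),\Ot(1),\Ot(n\eps^{-1}))$-sketch algorithm for expanders. Yang, Li, Liao and Wang \cite{YLLW25} lowered the construction time to $\Ot(\min\{m+n\eps^{-3/2},\sqrt{mn}\,\eps^{-1}\})$ for unweighted expanders. The size $n\eps^{-1}$ is optimal \cite{DGL24}, so a natural target has been time $\Ot(m+n\eps^{-1})$.

\paragraph{Lower Bounds.}
FMM inverts the Laplacian in time $O(n^\omega)$. Lower bounds have therefore concerned \emph{combinatorial} algorithms, meaning those that avoid FMM and similar bilinear identities. All the algorithms in Table~\ref{tab} are of this kind. Assuming that triangle detection has no truly subcubic combinatorial algorithm, the all-pairs problem needs time $n^2\eps^{-1/13}$ \cite{MNS18} and in fact $n^2\eps^{-1/2}$ \cite{DKS23}. The latter paper asks for the gap between the upper and lower bounds to be closed, and for a deterministic version of its reduction.

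We show that the correct exponent is $2/3$ and that the target $\Ot(m+n\eps^{-1})$ is out of reach for combinatorial algorithms. The source of hardness is L.~Valiant's \emph{light bulb problem} \cite{Val88}. Here one is given $N$ sign vectors that are uniformly random except for one planted pair with correlation $\rho$, and must find the pair. The known combinatorial algorithms take time $N^{2-O(\rho)}$ \cite{PRR95,Dub10,MO15}. The known algorithms whose exponent stays below $2$ as $\rho\to0$ rely on FMM or on related tensor identities \cite{Val15,KKK18,Alm19,AZ23}. Alman \cite{Alm19} remarks that it would be surprising if cubic matrix multiplication sufficed.

\paragraph{Paper Organization.}
Section~\ref{sec:results} states the results, Section~\ref{sec:related} discusses related work, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:upper} gives the algorithms. Section~\ref{sec:lower} proves the lower bounds, which are the main contribution.

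\subsection{Our Results}\label{sec:results}

\paragraph{Algorithms.}
The following upper bounds adapt known bidirectional estimators. We prove them in order to show that our lower bounds are exact.

\begin{theorem}\label{thm:upper}
On weighted expanders, effective resistance estimation can be solved by a combinatorial algorithm in time $\Ot((m+|S|)\eps^{-2/3})$. There is also a combinatorial $(\Ot(m+n\eps^{-4/3}),\Ot(1),\Ot(n\eps^{-1}))$-sketch algorithm for such graphs.
\end{theorem}

In particular, the all-edges problem on expanders takes time $\Ot(F)$, where
\[
F=F(n,m,\eps):=\min\{m\eps^{-2/3},\; m+n\eps^{-4/3}\}.
\]

\paragraph{Lower Bounds.}
We reduce from a worst-case version of the light bulb problem. The \emph{correlation} $\corr(v_1,\dots,v_p)$ of $p$ sign vectors is the average entry of their entrywise product.

\begin{definition}[$p$-Way Outlier Problem]
Fix constants $0<\tau<\rho<1$. The input consists of $p$ lists, each of $N$ sign vectors of length $\lceil\log^2N\rceil$. A \emph{tuple} takes one vector from each list. The task is to distinguish the case in which some tuple has $|\corr|\ge\rho$ from the case in which every tuple has $|\corr|\le\tau$.
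\end{definition}

\begin{hypothesis}[$\OH_p$]
For all $\delta>0$ and $C>1$ there is $\rho\in(0,1)$ such that no combinatorial algorithm solves the $p$-way outlier problem with $\tau=\rho^C$ in time $O(N^{p-\delta})$.
\end{hypothesis}

If $\OH_2$ fails, then the light bulb problem has a combinatorial $O(N^{2-\delta})$-time algorithm with $\delta>0$ independent of $\rho$. If $\OH_p$ fails for some $p$, then $k$-sparse parities on $M$ variables can be learned combinatorially in time $O(M^{(1-\delta)k})$ for all $k\ge p$, with $\delta>0$ independent of $k$ and of the noise rate. Lemma~\ref{lem:average} proves both statements. Such running times are known only through FMM and its relatives \cite{Val15,KKK18}; compare \cite{GRV11}.

Call a graph \emph{standard} if it is simple and unweighted and its normalized Laplacian has second eigenvalue at least $1/8$. Standard graphs have constant conductance. Our lower bounds hold for them, and hence for expanders and for general graphs.

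\begin{theorem}[Tight Lower Bound]\label{thm:main}
Assume $\OH_2$. Fix $\mu\in[1,2]$, $\beta\in(0,3\mu/4]$ and $\delta>0$, and put $m=n^\mu$ and $\eps=n^{-\beta}$. No combinatorial algorithm solves the all-edges problem in time $O(F(n,m,\eps)^{1-\delta})$ on standard graphs with at most $n$ nodes and at most $m$ edges.
\end{theorem}

\begin{corollary}\label{cor}
Assume $\OH_2$. The following hold for combinatorial algorithms on expanders, for every $\beta\in(0,3/2]$ and $\eps=n^{-\beta}$.
\begin{enumerate}
\item The complexity of the all-pairs problem is $(n^2+n\eps^{-4/3})^{1\pm o(1)}$. An algorithm with time $\Ot(n^2\eps^{-c})$ for all $\eps$ exists if and only if $c\ge2/3$.
\item For no $\delta>0$ is there a sketch algorithm with $\mathcal T_s=\Ot(m+n\eps^{-4/3+\delta})$ and $\mathcal T_q=\Ot(\eps^{-2/3+\delta})$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} requires $\eps\ge m^{-3/4}$. The next theorem covers higher accuracy on sparse graphs.

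\begin{theorem}[Sparse Graphs]\label{thm:sparse}
Let $q\ge1$ be an integer and assume $\OH_{q+1}$. Fix $\beta\in(0,3/2]$ and $\delta>0$, and put $\eps=n^{-\beta}$ and $m=n\eps^{-2/(3q)}\le n^{1+1/q}$. No combinatorial algorithm solves the all-edges problem in time $O((m\eps^{-2/3})^{1-\delta})$ on standard graphs with at most $n$ nodes and at most $m$ edges.
\end{theorem}

At $\eps=n^{-3/2}$ this bound is $mn$. Solving one Laplacian system per node is thus already optimal at that accuracy.

Our hypothesis differs from that of \cite{MNS18,DKS23}, and we do not know how to derive it from the hardness of triangle detection. The next theorem, which needs no hypothesis, shows what such a change of assumption would involve. Any proof of the cubic bound at $\eps=n^{-3/2}$ must also show that \emph{approximate} matrix multiplication is hard.

\begin{theorem}[Equivalence]\label{thm:equiv}
The following statements are equivalent for combinatorial algorithms.
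\begin{enumerate}
\item For some $\delta>0$, the all-pairs problem with $\eps=n^{-3/2}$ on expanders with at most $n$ nodes can be solved in time $O(n^{3-\delta})$.
\item For some $\delta>0$, every entry of the product of two matrices in $\{0,\pm1\}^{N\times N}$ can be computed within additive error $\sqrt N$ in total time $O(N^{3-\delta})$.
\end{enumerate}
\end{theorem}

Our graph construction also answers the derandomization question of \cite{DKS23}.

\begin{theorem}\label{thm:det}
Let $\delta\in(0,1/2]$. A deterministic $O(n^2\eps^{-1/2+\delta})$-time algorithm for the all-edges problem on standard graphs yields a deterministic $O(N^{3-\delta})$-time algorithm for multiplying $N\times N$ matrices with entries in $\{0,1\}$, and hence for triangle detection.
\end{theorem}

The word ``combinatorial'' has no formal definition. Our reductions are valid for arbitrary algorithms. Their own work consists of sampling, direct evaluation of sums and products, and interpolation of constant degree, so they preserve the property in its usual sense.

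\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Upper bounds & Time & Scope\\
\midrule
\cite{SS11} & $m\eps^{-2}$ & all edges\\
\cite{JS18} & $n^2\eps^{-1}$ & all pairs\\
\cite{CGP18} & $m\eps^{-3/2}$ & all edges\\
\cite{LS23} & $m+n\eps^{-2}$ & all edges, expanders\\
\cite{DKS23} & $m\eps^{-1}$ & all edges, expanders\\
\cite{YLLW25} & $m+\min\{n\eps^{-3/2},\sqrt{mn}\,\eps^{-1}\}$ & all edges, expanders\\
Theorem~\ref{thm:upper} & $\min\{m\eps^{-2/3},m+n\eps^{-4/3}\}$ & all edges, expanders\\
\midrule
Lower bounds & Time & Scope and assumption\\
\midrule
\cite{MNS18} & $n^2\eps^{-1/13}$ & all pairs, triangle detection\\
\cite{DKS23} & $n^2\eps^{-1/2}$ & all pairs, triangle detection\\
Corollary~\ref{cor} & $n^2\eps^{-2/3}$ & all pairs, $\OH_2$\\
Theorem~\ref{thm:main} & $\min\{m\eps^{-2/3},m+n\eps^{-4/3}\}$ & all edges, $\OH_2$\\
\bottomrule
\end{tabular}
\caption{Bounds for combinatorial algorithms, up to subpolynomial factors. An entry $n^2\eps^{-c}$ among the lower bounds means that no algorithm achieves a smaller exponent for all $\eps$.}
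\label{tab}
\end{table}

\subsection{Additional Related Work}\label{sec:related}

\paragraph{Local estimation.}
The combination of local propagation with random walks comes from work on PageRank and transition probabilities \cite{LBG16,BL15}. It gives an $\eps^{-2/3}$ dependence for a single resistance with \emph{additive} error \cite{CWW25,KWY25}; see also \cite{CWY26}. For a single pair and relative error, \cite{YLLW25} proves that local algorithms need $\Omega(\eps^{-1})$ queries. That bound does not add up over many pairs, as Theorem~\ref{thm:upper} shows. Li and Yang \cite{LY26} estimate resistances in general graphs with an aggregate error guarantee that suffices for counting spanning trees.

\paragraph{Approximate matrix multiplication.}
Sampling and sketching \cite{Sar06} need cubic time to reach the accuracy in Theorem~\ref{thm:equiv}. The improvements of Pratt, Uzan and Weinstein \cite{PUW25} build on group-theoretic FMM.

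\paragraph{Fine-grained hypotheses.}
Several conjectures about unrestricted algorithms have recently been refuted, including those for 3SUM, APSP and hypercliques \cite{AV26,Fis26}. We use none of them. For combinatorial Boolean matrix multiplication, the best savings remain subpolynomial \cite{CLW26}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Graphs are connected, and weights are polynomially bounded. We write $\mA$, $\mD$ and $\mL=\mD-\mA$ for the adjacency, degree and Laplacian matrices, and $\deg(u)$ for the weighted degree. Then
\[
r_G(a,b)=(e_a-e_b)^\top\mL^\dagger(e_a-e_b)=\max_{f\text{ nonconstant}}\frac{(f(a)-f(b))^2}{f^\top\mL f}.
\]
Let $\lambda(G)$ be the second smallest eigenvalue of $\mN=\mD^{-1/2}\mL\mD^{-1/2}$. It is the largest $\lambda$ such that every $f$ admits a number $c$ with $\lambda\sum_u\deg(u)(f(u)-c)^2\le f^\top\mL f$. Combining the two characterizations with Cauchy--Schwarz gives
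\begin{equation}\label{eq:rupper}
r_G(a,b)\le\frac1{\lambda(G)}\Big(\frac1{\deg(a)}+\frac1{\deg(b)}\Big).
\end{equation}
An \emph{expander} is a graph with a known lower bound $\lambda(G)\ge1/\operatorname{polylog}n$. By Cheeger's inequality this agrees with the definition by conductance.

\paragraph{Concentration.}
We use two standard inequalities.
\begin{itemize}
\item (Hoeffding.) A sum of independent variables $X_i\in[-\alpha_i,\alpha_i]$ deviates from its mean by more than $\Lambda\|\alpha\|_2$ with probability at most $2e^{-\Lambda^2/2}$.
\item (Bernstein.) If a variable takes values in $[0,b]$ and has mean at most $\bar\mu$, then the average of $O(1+b(\bar\mu+\xi)\xi^{-2}\log n)$ independent copies is within $\xi$ of the mean with high probability.
\end{itemize}

\paragraph{Runtimes.}
We assume $\eps\ge n^{-O(1)}$, and $\Ot(\cdot)$ hides polylogarithmic factors. We suppress numerical rounding, which can be made inverse polynomially small with $O(\log n)$ bits. ``With high probability'' (whp.) means that the failure probability is an arbitrarily small inverse polynomial. Taking medians of repeated runs lets us assume that all of polynomially many subroutine calls succeed.

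\section{Algorithmic Results}\label{sec:upper}

\subsection{Our Approach}

Resistances in an expander are determined by the transition probabilities of short walks. Following \cite{LBG16,BL15,YLLW25}, we compute exactly the contributions of size at least a threshold $h$. The remainder is an average of numbers below $h$, so about $h^2\eps^{-2}$ samples estimate it. Balancing this against a cost of $1/h$ per edge gives $h\approx\eps^{2/3}$. For dense graphs, we also move the light edges into the sampled part, and we give each pair a number of samples proportional to its transition probability.

\subsection{Technical Prerequisites}

Let $\mP=(\mI+\mD^{-1}\mA)/2$ be the lazy walk matrix. It satisfies $\deg(u)\mP^t(u,v)=\deg(v)\mP^t(v,u)$. The first lemma is standard \cite{LS23,YLLW25}.

\begin{lemma}\label{lem:walk}
For an expander there is $T=\Ot(1)$ with the following property. Put $\xi=\eps/(6T)$ and let $u\ne v$. If every transition probability in
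\begin{equation}\label{eq:trunc}
\frac12\sum_{t<T}\Big(\frac{\mP^t(u,u)}{\deg(u)}+\frac{\mP^t(v,v)-2\mP^t(u,v)}{\deg(v)}\Big)
\end{equation}
is replaced by an estimate with additive error at most $\xi$, the result is within a factor $1\pm\eps$ of $r_G(u,v)$.
\end{lemma}

\begin{proof}
Let $y=\mD^{-1/2}(e_u-e_v)$, which is orthogonal to $\ker\mN$, and let $\lambda$ be the known lower bound on $\lambda(G)$. Then
\[
r_G(u,v)=y^\top\mN^\dagger y=\tfrac12\sum_{t\ge0}y^\top(\mI-\mN/2)^ty,
\]
and \eqref{eq:trunc} is the part of this series with $t<T$. We have $0\le y^\top(\mI-\mN/2)^ty\le(1-\lambda/2)^t\|y\|^2$. The term $t=0$ shows that $r_G(u,v)\ge\|y\|^2/2$. For $T=\lceil(2/\lambda)\ln(4/(\lambda\eps))\rceil$ the tail is therefore at most $\eps\,r_G(u,v)/2$. The estimation errors add at most $\frac32T\xi\|y\|^2\le\eps\,r_G(u,v)/2$.
\end{proof}

\begin{lemma}\label{lem:push}
Let $h\in(0,1)$ and $\mP=\Phigh+\Plow$ with both parts entrywise nonnegative. Put $\mS_0=\mI$. Write $\Phigh\mS_k=\mS_{k+1}+\mQ_{k+1}$, where $\mS_{k+1}$ holds the entries that are at least $h$ and $\mQ_{k+1}$ holds the others. Then
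\begin{equation}\label{eq:push}
\mP^t=\mS_t+\sum_{k=0}^{t-1}\mP^{t-1-k}\big(\mQ_{k+1}+\Plow\mS_k\big).
\end{equation}
All $\mS_k$ and $\mQ_k$ with $k\le T$ can be computed in time $\Ot(n+\nnz(\Phigh)/h)$.
\end{lemma}

\begin{proof}
The identity follows by induction from $\mP\mS_k=\mS_{k+1}+\mQ_{k+1}+\Plow\mS_k$. All its terms are nonnegative, so $\mS_k\le\mP^k$ entrywise. Each row of $\mS_k$ thus sums to at most one and has at most $1/h$ nonzero entries. This bounds the cost of each product $\Phigh\mS_k$.
\end{proof}

\subsection{Effective Resistance Estimation in Expanders}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $h=\xi^{2/3}$. After $\Ot(m)$ preprocessing, a walk of length at most $T$ can be sampled in time $\Ot(1)$. To estimate $\mP^t(u,v)$ within $\xi$, it suffices to estimate the $(u,v)$ entry of each summand in \eqref{eq:push} within $\xi/T$.

\emph{The first bound.} Apply Lemma~\ref{lem:push} with $\Phigh=\mP$, at cost $\Ot(m/h)$. The entry $(\mP^j\mQ_{k+1})(u,v)$ is the expectation of $\mQ_{k+1}(w,v)\in[0,h]$, where $w$ is the endpoint of a $j$-step walk from $u$. Hence $\Ot(h^2\xi^{-2})=\Ot(\eps^{-2/3})$ walks suffice for it. Lemma~\ref{lem:walk} needs $\Ot(|S|)$ such entries.

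\emph{The sketch.} Now let $\Phigh$ hold the entries of $\mP$ that are at least $h$. There are at most $n/h$ of them, so Lemma~\ref{lem:push} costs $\Ot(n/h^2)=\Ot(n\eps^{-4/3})$. By the symmetry of $r_G$, we only need the entries $(u,v)$ with $\deg(u)\ge\deg(v)$, including $u=v$. For these entries and $t<T$, reversibility gives
\[
\mP^t(u,v)\le\pi_v(u):=\sum_{j<T}\mP^j(v,u).
\]

Run $\Ot(1/\xi)$ walks from each $v$, and let $\hat\pi_v(u)$ be the average number of visits to $u$ at times below $T$. Then $\sum_u\hat\pi_v(u)=T$. By Bernstein's inequality, whp.\ $\hat\pi_v(u)\ge\pi_v(u)/2$ whenever $\pi_v(u)\ge\xi$. \emph{Retain} the pair $(u,v)$ if $\deg(u)\ge\deg(v)$ and $\hat\pi_v(u)\ge\xi/2$. There are $\Ot(n/\xi)$ retained pairs, and each has $\pi_v(u)\le2\hat\pi_v(u)$. For the other needed pairs, $\pi_v(u)<\xi$, so zero is an adequate estimate.

Let $c_{k,v}=\sum_x\mS_k(x,v)$ and $c_v=1+\sum_{k<T}c_{k,v}$. Since the rows of $\mS_k$ sum to at most one, $\sum_vc_v\le n(T+1)$. For a retained pair, sample the endpoint $w$ of a $(t-1-k)$-step walk from $u$. Independently, sample $x$ with probability $\mS_k(x,v)/c_{k,v}$. Consider the variable
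\[
\mQ_{k+1}(w,v)+c_{k,v}\Plow(w,x),
\]
omitting the second term if $c_{k,v}=0$. It lies in $[0,hc_v]$. Its mean is the $(u,v)$ entry of the $k$th summand in \eqref{eq:push}, which is at most $2\hat\pi_v(u)$. Since $\hat\pi_v(u)\ge\xi/2$, Bernstein's inequality shows that $\Ot(1+hc_v\hat\pi_v(u)\xi^{-2})$ samples suffice. The total over all retained pairs is
\[
\Ot\Big(\frac n\xi+\frac h{\xi^2}\sum_vc_v\Big)=\Ot(n\eps^{-4/3}).
\]
Store the degrees and the estimates for the retained pairs. A query evaluates \eqref{eq:trunc} with $\Ot(1)$ lookups.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Our Approach}

\paragraph{Approach in prior work.}
The reductions of \cite{MNS18,DKS23} expand the inverse of a Laplacian as a power series and read off the number of short paths. In a graph of degree $d$, one path of length two changes a resistance by a relative amount of about $d^{-2}$. Detecting a triangle thus calls for $\eps\approx d^{-2}$. Brute force costs $d$ per edge, which gives the exponent $1/2$.

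\paragraph{Our approach.}
For the exponent $2/3$ we need a problem that still costs $d$ per edge when $\eps\approx d^{-3/2}$. At that accuracy a signed sum of $d$ paths is known only up to $\sqrt d$, and a single path is invisible.

The grouping technique behind the light bulb algorithms of \cite{Val15,KKK18,Alm19} supplies such a problem. Take vectors of length $d$ and add them, with random signs, in groups of slightly fewer than $\sqrt d$. A correlated pair contributes nearly $d$ to the inner product of two group sums, and this exceeds the noise from the other pairs. One inner product costs $d$ and tests nearly $d$ pairs. Direct evaluation therefore matches brute force, and any polynomial saving beats it. Since the inner products are noisy already, the approximation error of a resistance algorithm does no harm.

In a sparse graph there is no room to store a long vector at each node. We use vectors of length $d^q$ whose entries are products over $q$ digits, and let a walk generate the digits one at a time. Each of $q-1$ additional lists meets some of the digits as they are generated and the remaining ones as they are erased. The layout by cyclic windows is that of Lincoln, Vassilevska Williams and Williams \cite{LVW18}. Here we combine it with grouping, so that each approximate sum of $d^q$ paths tests nearly $d^q$ tuples.

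The argument is summarized by the following unconditional theorem.

\begin{definition}\label{def:fast}
Let $q\ge1$ be an integer, $\nu\ge1$ and $\delta\in(0,1]$. An algorithm is \emph{$(q,\nu,\delta)$-fast} if, for all large $s$, it solves the all-edges problem with $\eps=s^{-3/2}$ in time $O(s^{\nu+1/q+1-\delta})$ on standard graphs with at most $s^\nu$ nodes and at most $s^{\nu+1/q}$ edges.
\end{definition}

\begin{theorem}\label{thm:reduction}
Given a $(q,\nu,\delta)$-fast algorithm, for every fixed $\rho\in(0,1)$ one can solve the $(q+1)$-way outlier problem with $\tau=\rho^{8/\delta}$ whp.\ in time $\Ot(N^{q+1-\delta/(12\nu)})$.
\end{theorem}

\subsection{From Resistances to Signed Path Counts}

The following construction uses the signed double cover \cite{Gre96} and a grounding step, as does \cite{DKS23}. It removes the unwanted terms of the power series by interpolation. As a result it needs no spectral bound on the signed matrix and no randomness.

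\begin{lemma}\label{lem:gadget}
Fix an integer $\ell\ge1$ and $\eta\in(0,1]$. There is a constant $C_0$ such that the following holds for all large integers $d$, with $\Delta=\lceil d^{1+\eta}\rceil$. Let $\mW\in\{0,\pm1\}^{X\times X}$ be symmetric, with zero diagonal and at most $2d$ nonzero entries per row. Let $\mathcal Q$ be a set of pairs $\{u,v\}$ of distinct elements with $\mW_{uv}=0$, such that each element lies in at most $d$ pairs.

In deterministic time $O(|X|\Delta)$ one can construct $O(1)$ standard graphs, each with $O(|X|+\Delta)$ nodes and $O(|X|\Delta)$ edges. From $(1\pm\eps)$-approximations to the resistances of their edges, one can compute $(\mW^\ell)_{uv}$ for all $\{u,v\}\in\mathcal Q$, in time $O(|\mathcal Q|)$, with additive error at most $C_0(\eps\Delta^\ell+1/\Delta)$.
\end{lemma}

\begin{proof}
Let $J=\lceil2(\ell+1)/\eta\rceil$. For $i=1,\dots,J+1$, put $\Delta_i=i\Delta$ and define $G_i$ as follows. There are two \emph{core} nodes $x^+,x^-$ for each $x\in X$, and there are \emph{hubs} $z_1,\dots,z_{\Delta_i}$.
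\begin{itemize}
\item If $\mW_{xy}=1$, add the edges $x^+y^+$ and $x^-y^-$. If $\mW_{xy}=-1$, add $x^+y^-$ and $x^-y^+$.
\item If $\{x,y\}\in\mathcal Q$, add all four of these edges.
\item Let $h_x\le4d$ be the degree of $x^\pm$ so far. Join both $x^+$ and $x^-$ to $z_1,\dots,z_{\Delta_i-h_x}$. Delete any isolated hubs.
\end{itemize}
The graph is simple and has the stated size. Every core node has degree $\Delta_i$.

\emph{Expansion.} For large $d$, at least $\Delta_i/2$ hubs are adjacent to every core node. Given $f$, let $\mathcal E=f^\top\mL f$, let $c$ be the mean of $f$ over the core, and let $\mathcal V=\sum_{x\text{ core}}(f(x)-c)^2$. For each such hub $z$ we have $\mathcal V\le\sum_{x\text{ core}}(f(x)-f(z))^2$. Summing over these hubs gives $\Delta_i\mathcal V\le2\mathcal E$. Moreover,
\[
\sum_{z\text{ hub}}\deg(z)(f(z)-c)^2\le\sum_{z\text{ hub}}\sum_{x\sim z}\big(2(f(z)-f(x))^2+2(f(x)-c)^2\big)\le2\mathcal E+2\Delta_i\mathcal V\le6\mathcal E.
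\]
Hence $\lambda(G_i)\ge1/8$. By \eqref{eq:rupper}, the resistance between any two core nodes is at most $16/\Delta_i$.

\emph{Reading an entry of the inverse.} Let $\mM_i=\Delta_i\mI-\mW$, which is invertible because $\|\mW\|\le2d$. Suppose $f(x^\pm)=\pm g(x)$ and $f$ vanishes on the hubs. The contributions of the neighbors across $\mathcal Q$-edges cancel, so $(\mL f)(x^\pm)=\pm(\mM_ig)(x)$. Also, $\mL f$ vanishes on the hubs. Taking $g=\mM_i^{-1}e_v$ gives a vector $f$ with sum zero, and so $f=\mL^\dagger(e_{v^+}-e_{v^-})$. Exchanging all $x^+$ with $x^-$ is an automorphism, so $\mL^\dagger_{v^+v^+}=\mL^\dagger_{v^-v^-}$. Therefore
\[
r_{G_i}(u^+,v^-)-r_{G_i}(u^+,v^+)=2\big(\mL^\dagger_{u^+v^+}-\mL^\dagger_{u^+v^-}\big)=2(\mM_i^{-1})_{uv}.
\]
For $\{u,v\}\in\mathcal Q$, both pairs on the left are edges. The given approximations thus determine
\[
\Delta_i(\mM_i^{-1})_{uv}=\sum_{j\ge0}a_j\,i^{-j},\qquad a_j:=\Delta^{-j}(\mW^j)_{uv},
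\]
within additive error $16\eps$.

\emph{Interpolation.} We have $|a_j|\le(2d^{-\eta})^j$. For large $d$, the terms with $j>J$ therefore sum to $O(d^{-\eta(J+1)})$, which is $O(\Delta^{-\ell-1})$ because $\Delta\le d^2$. So we know the polynomial $\sum_{j\le J}a_j\theta^j$ at the points $\theta=1,\frac12,\dots,\frac1{J+1}$, each within $O(\eps+\Delta^{-\ell-1})$. Its coefficient $a_\ell$ is a linear combination of these values, with coefficients that depend only on $J$ and $\ell$. Multiplying by $\Delta^\ell$ proves the lemma.
\end{proof}

We apply the lemma to the following problem.

\begin{definition}[Cyclic Product]
A \emph{cyclic product instance} of order $q$ and size $d$ consists of tables $f_1,\dots,f_{2q}\colon[d]^{q+1}\to\{0,\pm1\}$. For $a,b\in[d]$, $c\in[d]^{q-1}$ and $y\in[d]^q$, form the string
\begin{equation}\label{eq:string}
(x_1,\dots,x_{3q})=(c_1,\dots,c_{q-1},\,a,\,y_1,\dots,y_q,\,b,\,c_1,\dots,c_{q-1}).
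\end{equation}
The task is to estimate, for all $(a,b,c)$ and with additive error at most $d^{q/2}$, the sum
\[
\Phi(a,b,c)=\sum_{y\in[d]^q}\ \prod_{j=1}^{2q}f_j(x_j,\dots,x_{j+q}).
\]
\end{definition}

Direct evaluation takes time $O(d^{2q+1})$. For $q=1$, this is the approximate matrix product of Theorem~\ref{thm:equiv}.

\begin{lemma}\label{lem:batch}
Suppose there is a $(q,\nu,\delta)$-fast algorithm. For all large $d$ there is an integer $B=\Theta(d^{q((1+\delta/4)\nu-1)})$, with $1\le B\le d^{2q\nu}$, such that any $B$ cyclic product instances of order $q$ and size $d$ can be solved in total time $O(Bd^{2q+1-q\delta/2})$.
\end{lemma}

\begin{proof}
For each instance, create layers $0,\dots,2q$, each a copy of $[d]^q$. Join $(x_0,\dots,x_{q-1})$ in layer $j-1$ to $(x_1,\dots,x_q)$ in layer $j$ with sign $f_j(x_0,\dots,x_q)$. Put in $\mathcal Q$ every pair consisting of $u=(c,a)$ in layer $0$ and $v=(b,c)$ in layer $2q$. Let $\mW$ be the signed adjacency matrix of the disjoint union over all $B$ instances. The degree conditions of Lemma~\ref{lem:gadget} hold. A walk of length $2q$ from $u$ to $v$ must advance one layer at each step, so such walks correspond to the strings \eqref{eq:string}. Thus $(\mW^{2q})_{uv}=\Phi(a,b,c)$.

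Apply Lemma~\ref{lem:gadget} with $\ell=2q$ and $\eta=\delta/8$. Put $s=d^{q(1+2\eta)}$ and $B=\lfloor\gamma s^\nu/d^q\rfloor$ for a small constant $\gamma>0$. Then $|X|=(2q+1)Bd^q$ and $\Delta=o(s^{1/q})$, so the graphs have at most $s^\nu$ nodes and at most $s^{\nu+1/q}$ edges. With $\eps=s^{-3/2}$, the error is
\[
O\big(d^{-3q(1+2\eta)/2}\,d^{2q(1+\eta)}+1/\Delta\big)=O(d^{q/2-q\eta}),
\]
which is at most $d^{q/2}$ for large $d$. The calls to the algorithm take time $O(Bd^qs^{1/q+1-\delta})$. The exponent of $d$ per instance is
\[
q+(1+2\eta)(q+1-q\delta)\le2q+1-q\delta+4q\eta=2q+1-q\delta/2.
\]
Constructing the graphs takes $O(d^{q+1+\eta})$ time per instance, which is smaller.
\end{proof}

\subsection{From Signed Path Counts to Outlier Correlations}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Put $p=q+1$ and
\[
d=\lfloor N^{1/(3q\nu)}\rfloor,\qquad g=\lfloor d^{q/2-q\delta/8}\rfloor,\qquad\Lambda=\ln N.
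\]
We assume that $N$ is large in terms of the constants $q,\nu,\delta,\rho$. We apply Hoeffding's inequality with parameter $\Lambda$ to polynomially many events, so all of them hold whp. The algorithm repeats the following trial $O(\log N)$ times.

\emph{Step 1: amplify the gap.} Let $\kappa=\lceil\ln d/(2\ln(1/\tau))\rceil=O(\log N)$. Since $\tau=\rho^{8/\delta}$,
\[
\tau^\kappa\le d^{-1/2},\qquad\rho^\kappa\ge\rho\,d^{-\delta/16}.
\]
For each $l\in[q]$ and $k\in[d]$, draw $\kappa$ independent uniform coordinates. For each input vector $v$, let $v(l,k)$ be the product of its entries at these coordinates. For $y\in[d]^q$, define
\[
v[y]=\prod_{l=1}^qv(l,y_l).
\]
We store only the numbers $v(l,k)$. For a tuple $\mathbf v=(v_1,\dots,v_p)$, let
\[
Z(\mathbf v)=\sum_{y\in[d]^q}\prod_{i=1}^pv_i[y]=\prod_{l=1}^q\Big(\sum_{k=1}^d\prod_{i=1}^pv_i(l,k)\Big).
\]
Each factor on the right is a sum of $d$ independent signs with mean $\corr(\mathbf v)^\kappa$. It is therefore within $\Lambda\sqrt d$ of $d\corr(\mathbf v)^\kappa$. Whp., for all tuples,
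\begin{align}
|\corr(\mathbf v)|\le\tau&\implies|Z(\mathbf v)|\le(2\Lambda)^qd^{q/2},\label{eq:small}\\
|\corr(\mathbf v)|\ge\rho&\implies|Z(\mathbf v)|\ge(\rho/2)^qd^{q-q\delta/16}.\label{eq:large}
\end{align}
Condition on this event.

\emph{Step 2: form groups.} Split each of the first two lists into groups of $g$ vectors, the last group possibly smaller. Give every vector $v$ in these lists an independent uniform sign $\sigma_v$. For a group $\mathcal A$, put $H_{\mathcal A}[y]=\sum_{v\in\mathcal A}\sigma_vv[y]$. Whp., $|H_{\mathcal A}[y]|\le\Lambda\sqrt g$ for all $\mathcal A$ and $y$. If this bound fails, the trial is abandoned.

A \emph{cell} consists of a group $\mathcal A$ of the first list, a group $\mathcal B$ of the second list, and vectors $w_1,\dots,w_{q-1}$ from the remaining lists. Its \emph{value} is
\begin{equation}\label{eq:cell}
\sum_{y\in[d]^q}H_{\mathcal A}[y]\,H_{\mathcal B}[y]\prod_{i=1}^{q-1}w_i[y]
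=\sum_{v\in\mathcal A}\sum_{v'\in\mathcal B}\sigma_v\sigma_{v'}Z(v,v',w_1,\dots,w_{q-1}).
\end{equation}

Suppose every tuple has $|\corr|\le\tau$. Apply Hoeffding's inequality first to the signs $\sigma_v$, for each fixed $v'$, and then to the signs $\sigma_{v'}$. By \eqref{eq:small}, whp.\ every cell has absolute value at most $\Lambda^2g(2\Lambda)^qd^{q/2}$.

Suppose instead that a tuple $\mathbf v^*$ has $|\corr|\ge\rho$. For any reals $\alpha_i$ and any index $i^*$, we have $|\sum_i\sigma_i\alpha_i|\ge|\alpha_{i^*}|$ with probability at least $1/2$. Indeed, once the other signs are fixed, at least one choice of $\sigma_{i^*}$ achieves this. Apply this fact to the signs of the first list and then to those of the second. With probability at least $1/4$, the cell containing $\mathbf v^*$ has absolute value at least $|Z(\mathbf v^*)|$, whatever the other correlations are.

\emph{Step 3: estimate all cells.} Divide the groups of each of the first two lists into chunks of $d$ groups. Divide each remaining list into chunks of $d$ vectors. Pad incomplete chunks with zero vectors. Choose one chunk from each list. Index the groups of the first two chunks by $a,b\in[d]$, and write $w_i^{c_i}$, for $c_i\in[d]$, for the vectors of chunk $i+2$. Define the tables below, whose arguments are the consecutive windows of \eqref{eq:string}:
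\begin{align*}
f_i(c_i,\dots,c_{q-1},a,y_1,\dots,y_i)&=\textstyle\prod_{l\le i}w_i^{c_i}(l,y_l)&&(1\le i<q),\\
f_q(a,y_1,\dots,y_q)&=H_{\mathcal A_a}[y],\\
f_{q+1}(y_1,\dots,y_q,b)&=H_{\mathcal B_b}[y],\\
f_{q+1+i}(y_{i+1},\dots,y_q,b,c_1,\dots,c_i)&=\textstyle\prod_{l>i}w_i^{c_i}(l,y_l)&&(1\le i<q).
\end{align*}
On the string \eqref{eq:string}, the product of $f_i$ and $f_{q+1+i}$ is $w_i^{c_i}[y]$. Hence $\Phi(a,b,c)$ is the value \eqref{eq:cell} of the corresponding cell.

Only $f_q$ and $f_{q+1}$ have entries outside $\{0,\pm1\}$. Expand each in binary as $\sum_k2^kf^{(k)}$, where $f^{(k)}$ has entries in $\{0,\pm1\}$ and the weights $2^k$ sum to at most $2\Lambda\sqrt g$. This gives $O(\log^2N)$ cyclic product instances for each choice of chunks. We solve them by Lemma~\ref{lem:batch} and take the weighted sum of the answers. Every cell is then estimated within $4\Lambda^2gd^{q/2}$.

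\emph{Step 4: decide.} Accept if some estimate exceeds
\[
K=(2\Lambda)^{q+2}gd^{q/2}=\Ot(d^{q-q\delta/8})
\]
in absolute value. If all correlations are at most $\tau$ in absolute value, then by Steps 2 and 3 whp.\ no estimate exceeds $K$. If some tuple has $|\corr|\ge\rho$, then the bound \eqref{eq:large} exceeds $2K$ for large $N$. In that case the trial accepts with probability at least $1/4-o(1)$. The algorithm accepts if any trial does, and so it is correct whp.

\emph{Running time.} Step 1 takes time $\Ot(Nd)=\Ot(N^{4/3})$. Since $dg\le N$, the number of choices of chunks is $I=\Theta(N^p/(d^pg^2))$. We have
\[
I\ge N^2/d^{2q+1}\ge d^{3q\nu}\ge B,
\]
so padding the last batch costs at most a constant factor. For each choice of chunks, the tables are computed directly in time $O(d^pg)$. The instances take amortized time $\Ot(d^{2q+1-q\delta/2})$. The total is
\[
\Ot\Big(N^{4/3}+N^p\Big(\frac1g+\frac{d^{q-q\delta/2}}{g^2}\Big)\Big)
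=\Ot\big(N^{4/3}+N^pd^{-q\delta/4}\big)=\Ot\big(N^{p-\delta/(12\nu)}\big).
\]
Here we used $g^2=\Theta(d^{q-q\delta/4})$ and $g=\Omega(d^{q\delta/4})$.
\end{proof}

\subsection{Tight Lower Bounds for Effective Resistance Estimation}

In Theorem~\ref{thm:reduction}, neither the saving $\delta/(12\nu)$ nor the exponent $8/\delta$ depends on $\rho$. A combinatorial $(q,\nu,\delta)$-fast algorithm therefore contradicts $\OH_{q+1}$. Below we put $s=\eps^{-2/3}$ and assume $\delta\le1$. Rounding $n$ up to an integer affects only constant factors.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m\ge ns^2$, then $F=\Theta(m)$. On a complete bipartite graph with $\Theta(m)$ edges, the output alone has this size.

Otherwise $F=\Theta(n's^2)$, where $n'=\min\{n,m/s\}$. The condition $\beta\le3\mu/4$ gives $s^2\le m\le n^2$, so $n'=s^\nu$ for a constant $\nu\ge1$. A graph with at most $s^\nu$ nodes and $s^{\nu+1}$ edges has at most $n$ nodes and $m$ edges. An algorithm with running time $O(F^{1-\delta})$ is thus $(1,\nu,\delta)$-fast.
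\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Put $\nu=3/(2\beta)\ge1$. Then $n=s^\nu$, $m=s^{\nu+1/q}$ and $m\eps^{-2/3}=s^{\nu+1/q+1}$. An algorithm as in the statement is $(q,\nu,\delta)$-fast.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The upper bounds follow from Theorem~\ref{thm:upper}. For the first lower bound, take $\mu=2$ in Theorem~\ref{thm:main}. Since $s\le n$, we get $F=\Theta(n^2+ns^2)$. At $\beta=3/2$ this is $\Theta(n^3)=\Theta(n^2\eps^{-2/3})$. For the second, take $m=ns$, so that $F=\Theta(n\eps^{-4/3})$. Building the sketch and querying every edge would take time $O(F^{1-\delta'})$ for some $\delta'>0$.
\end{proof}

We next relate the hypotheses to the two average-case problems. In the light bulb problem, we take the vectors to have length at least $\lceil\log^2N\rceil$. In \emph{sparse parity with noise}, there is an unknown set $U^*\subseteq[M]$ of constant size $k$. Each example is a uniform $x\in\{\pm1\}^M$ together with the label $\prod_{i\in U^*}x_i$, which is flipped independently with probability $(1-\rho)/2$. The task is to find $U^*$.

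\begin{lemma}\label{lem:average}
Suppose $\OH_p$ fails, with constants $\delta$ and $C$. Then for every fixed $\rho\in(0,1)$ and $k\ge p$, sparse parity with noise has a combinatorial algorithm with running time $\Ot(M^{(1-\delta/(2p))k})$. If $p=2$, the light bulb problem has a combinatorial algorithm with running time $\Ot(N^{2-\delta})$ for every fixed $\rho$.
\end{lemma}

\begin{proof}
Suppose one tuple has correlation at least $\rho/2$ and all others have $|\corr|\le(\rho/2)^C$. Then $O(\log N)$ calls to the decision algorithm find that tuple: repeatedly halve one list, and restore its length by repeating vectors.

For the light bulb problem, keep $\lceil\log^2N\rceil$ coordinates and split the vectors at random into two lists. With constant probability the planted pair is separated. The correlation bounds above hold whp.\ by Hoeffding's inequality.

For parities, write $k=k_1+\dots+k_p$ with every $k_i\ge\lfloor k/p\rfloor$. Put $N=M^{\lfloor k/p\rfloor}\ge M^{k/(2p)}$ and draw $\lceil\log^2N\rceil$ examples. Color the variables at random with $p$ colors. With probability at least $p^{-k}$, the set $U^*$ has $k_i$ variables of color $i$ for each $i$. For each $k_i$-set of variables of color $i$, put the vector of its parities on the examples in list $i$. Multiply the vectors of the first list entrywise by the labels.

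Distinct tuples correspond to distinct $k$-sets. The parity of a set other than $U^*$ is independent of the label, so the correlation bounds again hold whp. Cutting the lists into pieces of length $N$ gives $O(M^k/N^p)$ instances, which take total time $\Ot(M^kN^{-\delta})$. In both problems, $O(\log N)$ repetitions give success whp.
\end{proof}

\subsection{Connections to Matrix Multiplication}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Assume the first statement, with $\delta\le1$. The algorithm is $(1,1,\delta)$-fast. By Lemma~\ref{lem:batch} with $d=N$, a batch of $B=\Theta(N^{\delta/4})$ products takes time $O(N^{3-\delta/4})$. This proves the second statement.

Assume the second statement, with $\delta\le1$. For any integer $K\ge1$, we can then multiply two $n\times n$ matrices with entries in $[0,1]$, with additive error $O(\sqrt{n/K})$, in time $\Ot((Kn)^{3-\delta})$. For $0/1$ matrices, repeat each inner index $K$ times, pad to size $Kn\times Kn$, and divide the result by $K$. For real entries, apply this to each pair of the first $O(\log(Kn))$ binary digits.

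Now take $T$ and $\xi$ from Lemma~\ref{lem:walk}, with $\eps=n^{-3/2}$. Put $\eta=\delta/24$ and $h=n^{-1+\eta}$. Apply Lemma~\ref{lem:push} with $\Phigh=\mP$, at cost $\Ot(n^{3-\eta})$. The matrices $\mR_t=\mP^t-\mS_t$ satisfy
\[
\mR_0=0,\qquad\mR_{t+1}=\mP\mR_t+\mQ_{t+1},
\]
and their entries lie in $[0,Th]$ for $t\le T$. We evaluate this recurrence approximately, clipping the entries to $[0,Th]$ after each step.

To multiply by $\mP$, treat its entries of size at least $h$ directly, in time $O(n^2/h)=O(n^{3-\eta})$. For the other entries, rescale both factors to $[0,1]$ and use the routine above. The error is $O(Th^2\sqrt{n/K})$, which is at most $\xi/T$ for a suitable $K=\Ot(n^{4\eta})$. Neither clipping nor multiplication by the stochastic matrix $\mP$ increases the largest entrywise error. Every entry of every $\mP^t$ with $t<T$ is therefore known within $\xi$, and Lemma~\ref{lem:walk} gives all resistances. Since $(1+4\eta)(3-\delta)\le3-\delta/2$, the total time is $\Ot(n^{3-\eta})$.
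\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Place the two matrices between three layers of $d=N$ nodes, and let $\mathcal Q$ consist of all pairs from the first and third layers. On $\mathcal Q$, the entries of $\mW^2$ are those of the product. Apply Lemma~\ref{lem:gadget} with $\ell=2$, $\eta=\delta/3$ and $\eps=1/(4C_0\Delta^2)$. For large $N$ the error is below $1/2$, so rounding recovers the product. The graphs have $O(\Delta)$ nodes, so the total time is $O(\Delta^{3-2\delta})=O(N^{3-\delta})$. Every step is deterministic.
\end{proof}

\section{Conclusion}

Under $\OH_2$, the combinatorial complexity of all-edges resistance estimation on expanders is $\min\{m\eps^{-2/3},m+n\eps^{-4/3}\}$, up to subpolynomial factors, for polynomially small $\eps\ge m^{-3/4}$. Under the hypotheses $\OH_p$, the bound $m\eps^{-2/3}$ remains tight on sparse graphs down to $\eps=n^{-3/2}$. The lower bounds apply to general graphs, while the upper bounds proved here use expansion.

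We leave three questions. The first is whether the hardness of triangle detection implies that of approximate matrix multiplication. By Theorem~\ref{thm:equiv}, this is exactly what is needed to base the exponent $2/3$ on triangle detection. The second is whether FMM can lower the exponent $2/3$ on graphs with a nearly linear number of edges. The third is whether similar tight bounds hold for problems with a single output, such as spectral sums and the number of spanning trees. Our reduction does not extend to these directly, because it inspects the resistance of every edge.

\end{document}
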